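\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\varepsilon}

\title{\textbf{A short proof of the entropic fourth moment theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Nourdin, Peccati and Swan that bounds the relative entropy of a vector of multiple Wiener--It\^o integrals in terms of its fourth moment. The proof covers all dimensions, all orders and all nonsingular covariances, and it gives the bound without the original logarithmic factor. Its main step is a logarithmic Sobolev inequality with a random weight, obtained from an explicit change of variables and the inequality $\log a\leq a-1$. Degeneracy of the weight costs only a logarithmic moment, which we estimate by factoring a trigonometric polynomial. We use neither de Bruijn's formula, nor the Carbery--Wright inequality, nor negative moments of Malliavin matrices.
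\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}

The purpose of this paper is to prove the entropic fourth moment theorem by one change of variables and one integration by parts.

The {\it fourth moment theorem} of Nualart and Peccati \cite{NuPe} says that a normalised sequence in a fixed Wiener chaos is asymptotically Gaussian exactly when its fourth moment tends to $3$. Peccati and Tudor \cite{PT} extended it to vectors. Stein's method supplies rates, in total variation for real random variables and in smoother distances for vectors; see \cite[Chapters 5 and 6]{NP}. Nourdin, Peccati and Swan \cite{NPS} obtained a rate in relative entropy, and hence in total variation, in every dimension. Their main result \cite[Theorems 1.1 and 4.1]{NPS} is the following statement, with the weaker rate $\Delta_n|\log\Delta_n|$ in place of $\Delta_n$.

\begin{thm}[Entropic fourth moment bound]\label{t:main}
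Fix $d,q_1,\dots,q_d\geq1$. For $n\geq 1$, let $F_n=(F_{1,n},\dots,F_{d,n})$, where $F_{i,n}$ lies in the $q_i$th Wiener chaos of a Gaussian field. Write $C_n$ for the covariance matrix of $F_n$, take $Z_n\sim\mathscr N_d(0,C_n)$, and put
\[
\Delta_n=E[|F_n|^4]-E[|Z_n|^4].
\]
If $C_n\to C>0$ and $\Delta_n\to0$, then $F_n$ has a density for all large $n$, and its relative entropy with respect to $Z_n$ satisfies
\begin{equation}\label{e:main}
D(F_n\|Z_n)=O(\Delta_n),\qquad n\to\infty.
\end{equation}
\end{thm}

A non-asymptotic version is given in Theorem \ref{t:fourth}.

\medskip

Two routes to such estimates are known to us. The first follows the Ornstein--Uhlenbeck flow. In \cite{NPS}, de Bruijn's formula and a representation of the score by Stein matrices turn the entropy into a singular time integral. The singularity is controlled by a total variation estimate, which rests on the Carbery--Wright inequality \cite{CW} and on the regularisation technique of \cite{NNP}. Ledoux, Nourdin and Peccati \cite[Section 5]{LNP} recast this route in terms of $\Gamma$-calculus. Their version needs a small negative moment of the Malliavin determinant, which again comes from \cite{CW}, and it keeps the logarithm.

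The second route goes through the Fisher information of $F_n$ itself. This can be bounded when the Malliavin determinant has negative moments of high order \cite{NN,LNP}. Herry, Malicet and Poly \cite{HMP} proved that these moments are eventually bounded along any Gaussian approximation, by an induction on the order of the chaos and a spectral analysis of Malliavin Hessians. Together with the logarithmic Sobolev inequality, this removes the logarithm, so we do not claim the rate in \eqref{e:main} as new. The recent optimal density estimates of \cite{CCL} also rely on \cite{HMP}.

\medskip

On both routes, most of the effort goes into dividing by the Malliavin determinant. Our contribution is a proof that never divides by it. We keep the determinant as a weight $W$ in the integration by parts formula, and we bound the entropy directly from that formula (Theorem \ref{t:lsi}). Small values of $W$ then matter only through $\log W$, and the logarithm of a polynomial is easy to estimate (Lemma \ref{l:log}). The existence of the density is a by-product. The results we quote are the variational formula for the entropy and the textbook facts on Wiener chaos listed in Section \ref{s:gauss}.

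\medskip

Several ingredients are borrowed. The change of variables is that of Knothe \cite{Kn} and Rosenblatt \cite{Ro}. Combining a transport map with $\log a\leq a-1$ is the method of Talagrand \cite{Ta} and of Cordero-Erausquin's proof \cite{CE} of the logarithmic Sobolev inequality. Theorem \ref{t:lsi} comes from inserting a random weight in that argument and running it on test functions. Matrix weights play a similar role in Serre's inequality \cite{Se} and its logarithmic versions (see e.g.\ \cite{Wa}). The use of the adjugate matrix is classical in Malliavin calculus, and appears in \cite{NNP,NPS}. The conclusion of Lemma \ref{l:log} also follows from \cite{CW}; our direct proof uses the rotation and factorisation device of Kane \cite[Lemma 9]{Ka}. Lemma \ref{l:NR} is due to Nourdin and Rosi\'nski \cite{NR}, and we include its proof.

\medskip

\noindent{\bf Remark on notation.} We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The Hilbert--Schmidt and operator norms of a matrix are $\|\cdot\|_{H.S.}$ and $\|\cdot\|_{op}$. The letter $Z$ denotes a standard Gaussian vector in $\R^d$, and $\phi,\Phi$ are the density and distribution function of $\mathscr N(0,1)$.

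\subsection{The method in dimension one}

We outline the case $d=1$; full justifications come in the later sections. Let $F$ belong to the $q$th chaos, with $E[F^2]=1$, and let $W=q^{-1}\|DF\|_\HH^2$, where $DF$ is the Malliavin derivative. Then $E[W]=1$, and $E[Fg(F)]=E[Wg'(F)]$ for all test functions $g$.

The entropy $D(F\|Z)$ is the supremum of $E[\psi(F)]$ over bounded smooth functions $\psi$ with $E[e^{\psi(Z)}]=1$. Given such a $\psi$, define an increasing function $T$ by $\Phi(T(x))=\int_{-\infty}^xe^{\psi}\phi$. Differentiation gives
\[
\psi(x)=\tfrac12x^2-\tfrac12T(x)^2+\log T'(x).
\]
This is a nonlinear Stein equation: if $T(x)=x+g(x)$, its right-hand side is $g'(x)-xg(x)$ to first order in $g$. Since $\log T'\leq WT'-1-\log W$, we get
\[
E[\psi(F)]\leq E\big[\tfrac12F^2-\tfrac12T(F)^2+FT(F)-1-\log W\big]\leq E[F^2-1-\log W].
\]
Therefore
\[
D(F\|Z)\leq-E[\log W]=E[W-1-\log W].
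\]
The function $w-1-\log w$ vanishes to second order at $1$, and its singularity at $0$ is only logarithmic. As $W$ is a polynomial of bounded degree in Gaussian variables, the right-hand side is $O(\Var W)$. Finally, $\Var W\leq E[F^4]-3$.

\subsection{Plan}

Section \ref{s:entropy} proves the weighted entropy inequality in any dimension. Section \ref{s:gauss} recalls what we need from Gaussian analysis. Section \ref{s:main} contains the proof of Theorem \ref{t:main}.

\section{Entropy bounds via a weighted integration by parts}\label{s:entropy}

\subsection{Entropy}

Let $X,Y$ be random vectors in $\R^d$ with laws $\mu,\nu$. The {\it relative entropy} $D(X\|Y)$ equals $\int\log\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. It is unchanged when the same invertible linear map is applied to $X$ and $Y$. For every random vector $F$ in $\R^d$, with or without a density, the Donsker--Varadhan formula gives
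\begin{equation}\label{e:DV}
D(F\|Z)=\sup_{\psi\in C_c^\infty(\R^d)}\Big\{E[\psi(F)]-\log E[e^{\psi(Z)}]\Big\}.
\end{equation}
The formula is stated in \cite[Lemma 1.4.3]{DE} with bounded Borel functions. The supremum is the same, because each of these is the limit of a uniformly bounded sequence in $C_c^\infty$, almost everywhere for the sum of the two laws.

\subsection{A change of variables}

\begin{lemma}[Knothe--Rosenblatt map]\label{l:KR}
For every $\psi\in C_c^\infty(\R^d)$ there are smooth functions $T_1,\dots,T_d:\R^d\to\R$, of at most linear growth, such that $\partial_kT_k>0$ and
\begin{equation}\label{e:KR}
\psi(x)-\log E[e^{\psi(Z)}]=\sum_{k=1}^d\Big(\tfrac12x_k^2-\tfrac12T_k(x)^2+\log\partial_kT_k(x)\Big),\qquad x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq k\leq d$, let $h_k(x_1,\dots,x_k)$ be the standard Gaussian average of $e^\psi$ over its last $d-k$ variables. For $k\geq1$, the ratio $r_k=h_k/h_{k-1}$ is smooth with bounded derivatives, and $r_k\geq c:=e^{-2\sup|\psi|}$. Moreover, $s\mapsto r_k(x_1,\dots,x_{k-1},s)\phi(s)$ is a probability density. So we can define a smooth function $T_k$ by
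\[
\Phi(T_k(x))=\int_{-\infty}^{x_k}r_k(x_1,\dots,x_{k-1},s)\,\phi(s)\,ds.
\]
Differentiating in $x_k$ gives $\phi(T_k)\,\partial_kT_k=r_k\,\phi(x_k)>0$. Taking logarithms and summing over $k$ yields \eqref{e:KR}, since $\sum_k\log r_k=\log h_d-\log h_0$. Finally, $r_k\geq c$ implies $\Phi(\pm T_k)\geq c\,\Phi(\pm x_k)$, whence
\[
e^{-T_k^2/2}\geq\Phi(-|T_k|)\geq c\,\Phi(-|x_k|)\geq c\,\phi(|x_k|+1).
\]
Thus $T_k$ grows at most linearly.
\end{proof}

\subsection{A general bound}

\begin{thm}[Weighted logarithmic Sobolev inequality]\label{t:lsi}
Let $F,V$ be square-integrable random vectors in $\R^d$, and let $W>0$ be a random variable with $W\in L^4$ and $\log W\in L^2$. Assume that
\begin{equation}\label{e:ibp}
E[W\,\partial_kg(F)]=E[V_k\,g(F)],\qquad g\in C_c^\infty(\R^d),\quad k=1,\dots,d.
\end{equation}
Then $F$ has a density, and
\begin{align}
D(F\|Z)&\leq\tfrac12E[|V-F|^2]+d\,E[W-1-\log W]\label{e:lsi1}\\
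&\leq\tfrac12E[|V-F|^2]+d\,\|W-1\|_4^2\,\big(1+\|\log W\|_2\big).\label{e:lsi2}
\end{align}
\end{thm}

\begin{proof}
For a given $k$, identity \eqref{e:ibp} extends to every smooth $g$ of at most linear growth with $\partial_kg\geq0$. Indeed, apply it to $\chi_ng$, where $\chi_n\in C_c^\infty$, $0\leq\chi_n\uparrow1$ and $\sup|\nabla\chi_n|\to0$, and use monotone and dominated convergence. In particular,
\begin{equation}\label{e:two}
E[W\,\partial_kT_k(F)]=E[V_k\,T_k(F)]\qquad\text{and}\qquad E[W]=E[V_kF_k],
\end{equation}
where the $T_k$ are attached by Lemma \ref{l:KR} to an arbitrary $\psi\in C_c^\infty(\R^d)$.

Evaluate \eqref{e:KR} at $F$, and use $\log a\leq Wa-1-\log W$ with $a=\partial_kT_k(F)$. By \eqref{e:two},
\begin{align*}
E[\psi(F)]-\log E[e^{\psi(Z)}]
&\leq\sum_{k=1}^dE\big[\tfrac12F_k^2-\tfrac12T_k(F)^2+V_kT_k(F)-1-\log W\big]\\
&\leq\sum_{k=1}^dE\big[\tfrac12F_k^2+\tfrac12V_k^2-1-\log W\big]\\
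&=\sum_{k=1}^dE\big[\tfrac12(V_k-F_k)^2+W-1-\log W\big].
\end{align*}
Now \eqref{e:DV} gives \eqref{e:lsi1}. The entropy is finite, so $F$ has a density.

The bound \eqref{e:lsi2} follows by Cauchy--Schwarz from
\[
w-1-\log w\leq(w-1)^2(1+|\log w|),\qquad w>0.
\]
For $w\geq1$, this is a consequence of $\log w\geq1-1/w$. For $w=1-x<1$, it reads $\sum_{n\geq2}x^n/n\leq x^2(1+\sum_{n\geq1}x^n/n)$, which holds term by term.
\end{proof}

\begin{rem}
When $W=1$ and $-V$ is the score of $F$, inequality \eqref{e:lsi1} is the usual Gaussian logarithmic Sobolev inequality. In general, $V$ and $W$ need not be functions of $F$.
\end{rem}

\section{Gaussian spaces and Malliavin operators}\label{s:gauss}

Everything in this section is standard; see \cite[Chapter 2]{NP} or \cite[Chapter 1]{Nu}.

\subsection{Wiener chaos}

As in \cite{NPS}, the underlying field is a sequence $G_1,G_2,\dots$ of independent $\mathscr N(0,1)$ variables, and we take $\HH=\ell^2$. Let $\PP_m$ be the closure in $L^2$ of the polynomials of degree at most $m$ in finitely many $G_i$. Then $\PP_m$ is the orthogonal sum of the {\it Wiener chaoses} $\mathcal H_0=\R,\mathcal H_1,\dots,\mathcal H_m$. The elements of $\mathcal H_p$ are the multiple integrals $I_p(f)$, with $f\in\HH^{\otimes p}$ symmetric, and $E[I_p(f)I_p(g)]=p!\langle f,g\rangle$. We use two further facts.

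\begin{itemize}
\item {\it Hypercontractivity.} On $\PP_m$, any two of the norms $\|\cdot\|_p$, $1\leq p<\infty$, are equivalent, with constants depending only on $m$ and the two exponents.
\item {\it Product formula.} If $f\tilde\otimes g$ denotes the symmetrisation of $f\otimes g$, then
\begin{equation}\label{e:prod}
I_p(f)I_s(g)=\sum_{r=0}^{p\wedge s}U_r,\qquad\text{with } U_r\in\mathcal H_{p+s-2r}\ \text{ and }\ U_0=I_{p+s}(f\tilde\otimes g).
\end{equation}
\end{itemize}

Let $\PP_m(\HH)$ be the space of those $u\in L^2(\Omega;\HH)$ whose coordinates all lie in $\PP_m$. By hypercontractivity, the degrees $m$ add under products and under scalar products in $\HH$, as they do for polynomials.

\subsection{Integration by parts}

The {\it Malliavin derivative} $D$ is the gradient in the variables $G_i$. It maps $\PP_m$ into $\PP_{m-1}(\HH)$. If $F_1,\dots,F_d\in\PP_m$ and $g\in C_c^\infty(\R^d)$, then $g(F)$ lies in the domain $\mathbb D^{1,2}$ of $D$, and $Dg(F)=\sum_k\partial_kg(F)DF_k$.

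The {\it divergence} $\delta$ is the adjoint of $D$. Its domain contains $\PP_m(\HH)$, and for $u\in\PP_m(\HH)$ and $Y\in\mathbb D^{1,2}$,
\begin{equation}\label{e:delta}
E[\delta(u)Y]=E[\langle u,DY\rangle_\HH],\qquad E[\delta(u)^2]\leq(m+1)\,E[\|u\|_\HH^2].
\end{equation}
The inequality is the bound $E[\delta(u)^2]\leq E[\|u\|_\HH^2]+E[\|Du\|^2_{\HH^{\otimes2}}]$ of \cite[Proposition 1.3.1]{Nu}, combined with $E[\|DY\|_\HH^2]\leq mE[Y^2]$ for $Y\in\PP_m$.

The {\it Ornstein--Uhlenbeck generator} $L=-\delta D$ acts on $\mathcal H_p$ as multiplication by $-p$. For $X,Y\in\PP_m$, it satisfies
\begin{equation}\label{e:carre}
2\langle DX,DY\rangle_\HH=L(XY)-XLY-YLX.
\end{equation}

To a centered vector $F$ with components in $\PP_q$, we attach the usual objects of the Malliavin--Stein method:
\[
v_i=-DL^{-1}F_i\in\PP_{q-1}(\HH),\qquad A(F)_{ij}=\langle v_i,DF_j\rangle_\HH\in\PP_{2q-2}.
\]
From $L=-\delta D$ and duality, we have
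\begin{equation}\label{e:v}
\delta(v_i)=F_i,\qquad E[A(F)_{ij}]=E[F_iF_j],\qquad E[\|v_i\|_\HH^2]=-E[F_iL^{-1}F_i]\leq E[F_i^2].
\end{equation}

\section{Entropic fourth moment bounds on Wiener chaos}\label{s:main}

\subsection{Main results}

The first statement applies to any vector in a finite sum of chaoses.

\begin{thm}[Entropy of polynomial vectors]\label{t:poly}
For all $d,q\geq1$ there are constants $\e,K>0$, depending only on $d$ and $q$, with the following property. Let $F$ be a centered vector with components $F_1,\dots,F_d\in\PP_q$, and suppose that
\[
\sigma^2:=E\big[\|A(F)-\Id\|_{H.S.}^2\big]\leq\e.
\]
Then $F$ has a density, and $D(F\|Z)\leq K\sigma^2$.
\end{thm}

When each component lies in a single chaos, the fourth moment controls $\sigma$.

\begin{thm}[Non-asymptotic fourth moment bound]\label{t:fourth}
Let $F=(F_1,\dots,F_d)$, with $F_i\in\mathcal H_{q_i}$ and $1\leq q_i\leq q$, have covariance matrix $C>0$. Let $Z_C\sim\mathscr N_d(0,C)$ and $\Delta=E[|F|^4]-E[|Z_C|^4]$, and take $\e,K$ as in Theorem \ref{t:poly}. If $\|C^{-1}\|_{op}^2\,\Delta\leq\e$, then $F$ has a density and
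\[
D(F\|Z_C)\leq K\,\|C^{-1}\|_{op}^2\,\Delta.
\]
\end{thm}

Theorem \ref{t:main} follows at once, since $C_n>0$ for large $n$ and $\|C_n^{-1}\|_{op}\to\|C^{-1}\|_{op}$. We also recover \cite[Corollary 4.2]{NPS}.

\begin{cor}\label{c:equiv}
With the notation of Theorem \ref{t:main}, suppose only that $C_n\to C>0$. Then the following are equivalent: {\rm(i)} $\Delta_n\to0$; {\rm(ii)} $F_n$ converges in law to $\mathscr N_d(0,C)$; {\rm(iii)} $D(F_n\|Z_n)\to0$.
\end{cor}

\subsection{Two estimates for Gaussian polynomials}

\begin{lemma}[Logarithmic moment]\label{l:log}
Let $W\in\PP_m$ satisfy $W\geq0$ and $\|W-1\|_2\leq\frac14$. Then $W>0$ almost surely, and $\|\log W\|_2\leq5m+1$.
\end{lemma}

\begin{proof}
The polynomials $E[W\,|\,G_1,\dots,G_N]$ satisfy the same hypotheses and converge almost surely to $W$. By Fatou's lemma, with $(\log0)^2=+\infty$, we may therefore assume that $W=Q(X)$, where $X=(G_1,\dots,G_N)$ and $Q\geq0$ is a nonzero polynomial of degree at most $m$. Then $Q(X)>0$ almost surely.

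Let $Y$ be an independent copy of $X$, and put $X_\theta=X\cos\theta+Y\sin\theta$. Fix a value of $(X,Y)$ with $Q(X)>0$. Then $e^{im\theta}Q(X_\theta)$ is a nonzero polynomial of degree at most $2m$ in $e^{i\theta}$. Factor it and take moduli. For a root $z$, write $|e^{i\theta}-z|$ as $|1-\bar ze^{i\theta}|$ if $|z|\leq1$, and as $|z|\,|1-z^{-1}e^{i\theta}|$ otherwise. This gives
\[
\log Q(X_\theta)=b+\sum_{k=1}^{2m}\log|1-z_ke^{i\theta}|,\qquad|z_k|\leq1,
\]
where $b\in\R$ and the $z_k$ (some possibly zero) do not depend on $\theta$.

For $|z|\leq1$, the function $\log|1-ze^{i\theta}|=-\mathrm{Re}\sum_{n\geq1}z^ne^{in\theta}/n$ has mean square at most $\pi^2/12<1$ over a period. By the triangle inequality,
\[
\frac1{2\pi}\int_0^{2\pi}\big(\log Q(X_\theta)-\log Q(X_{\theta+\pi/2})\big)^2d\theta\leq(4m)^2.
\]
For each $\theta$, the pair $(X_\theta,X_{\theta+\pi/2})$ has the law of $(X,Y)$. Taking expectations, we obtain
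\[
\|\log Q(X)-\log Q(Y)\|_2\leq4m.
\]
The event $S=\{|Q(Y)-1|\leq\frac12\}$ is independent of $X$, and $P(S)\geq\frac34$ by Chebyshev's inequality. On $S$ we have $|\log Q(Y)|\leq\log2$. Hence
\[
\tfrac{\sqrt3}{2}\,\|\log W\|_2\leq\|\mathbf 1_S\log Q(X)\|_2\leq4m+\log2,
\]
which implies the claim.
\end{proof}

\begin{lemma}[Nourdin and Rosi\'nski \cite{NR}]\label{l:NR}
For $F$, $C$ and $\Delta$ as in Theorem \ref{t:fourth}, whatever the size of $\Delta$,
\[
E\big[\|A(F)-C\|_{H.S.}^2\big]\leq\Delta.
\]
\end{lemma}

\begin{proof}
Fix $i,j$, write $F_i=I_p(f)$ and $F_j=I_s(g)$, and expand $F_iF_j=\sum_rU_r$ as in \eqref{e:prod}. By \eqref{e:carre}, we have $A(F)_{ij}=\frac1p\langle DF_i,DF_j\rangle_\HH=\sum_r\frac rpU_r$. Since $r\leq p$, orthogonality gives
\[
\Var A(F)_{ij}\leq\sum_{r\geq1}\Var U_r=E[F_i^2F_j^2]-C_{ij}^2-E[U_0^2].
\]
Next, $E[U_0^2]=\sum_\pi\langle f\otimes g,\pi(f\otimes g)\rangle$, where $\pi$ runs over the permutations of the $p+s$ indices. There are $p!\,s!\binom pr\binom sr$ permutations that move exactly $r$ of the first $p$ indices to the last $s$ places. Each contributes $\|f\otimes_rg\|^2$, where $f\otimes_rg$ is the contraction of $f$ and $g$ over $r$ indices. Keeping only $r=0$ and, when $p=s$, also $r=p$, we get $E[U_0^2]\geq C_{ii}C_{jj}+C_{ij}^2$. (If $p\neq s$, then $C_{ij}=0$.) Thus
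\[
\Var A(F)_{ij}\leq E[F_i^2F_j^2]-C_{ii}C_{jj}-2C_{ij}^2.
\]
Sum over $i,j$, using $E[A(F)]=C$ and $E[|Z_C|^4]=\sum_{i,j}(C_{ii}C_{jj}+2C_{ij}^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:poly}}

Assume $\sigma\leq1$, and let $c$ denote constants that depend only on $d$ and $q$.

\medskip

\noindent{\it Step 1: the weight.} Write $A=A(F)$, and let $\operatorname{Adj}A$ be its adjugate matrix. Set
\[
W=(\det A)^2,\qquad B=(\det A)\operatorname{Adj}A,\qquad u_i=\sum_{j=1}^dB_{ij}v_j,\qquad V_i=\delta(u_i).
\]
With $m=4dq$, we have $0\leq W\in\PP_m$ and $u_i\in\PP_m(\HH)$. Since $\langle u_i,DF_k\rangle_\HH=(BA)_{ik}$ and $BA=W\,\Id$, duality and the chain rule give
\[
E[V_i\,g(F)]=E[\langle u_i,Dg(F)\rangle_\HH]=E[W\,\partial_ig(F)],\qquad g\in C_c^\infty(\R^d).
\]
This is \eqref{e:ibp}.

\medskip

\noindent{\it Step 2: $W$ is close to $1$ and $V$ is close to $F$.} Both $W-1$ and the entries of $B-\Id$ are fixed polynomials, without constant term, in the entries of $A-\Id$. The latter lie in $\PP_{2q-2}$ and have $L^2$ norm at most $\sigma\leq1$. By H\"older's inequality and hypercontractivity,
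\[
\|W-1\|_4\leq c\,\sigma,\qquad\|(B-\Id)_{ij}\|_4\leq c\,\sigma.
\]
By \eqref{e:v}, the nonnegative variable $\|v_j\|_\HH^2\in\PP_{2q-2}$ has mean at most $E[A_{jj}]\leq2$. So $E[\|v_j\|_\HH^4]\leq c$, again by hypercontractivity. Now $V_i-F_i=\delta\big(\sum_j(B-\Id)_{ij}v_j\big)$, and \eqref{e:delta} yields
\[
\|V_i-F_i\|_2\leq\sqrt{m+1}\,\sum_{j=1}^d\|(B-\Id)_{ij}\|_4\;E[\|v_j\|_\HH^4]^{1/4}\leq c\,\sigma.
\]

\medskip

\noindent{\it Step 3: conclusion.} By Step 2, we can choose $\e=\e(d,q)\in(0,1]$ so that $\sigma^2\leq\e$ forces $\|W-1\|_2\leq\frac14$. Lemma \ref{l:log} then gives $W>0$ almost surely and $\|\log W\|_2\leq5m+1$. Theorem \ref{t:lsi} applies, so $F$ has a density, and \eqref{e:lsi2} together with Step 2 gives $D(F\|Z)\leq K\sigma^2$. \qed

\subsection{Proof of Theorem \ref{t:fourth}}

The vector $\widetilde F=C^{-1/2}F$ is centered and has components in $\PP_q$. By bilinearity,
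\[
A(\widetilde F)-\Id=C^{-1/2}\big(A(F)-C\big)C^{-1/2}.
\]
Lemma \ref{l:NR} therefore gives $E[\|A(\widetilde F)-\Id\|_{H.S.}^2]\leq\|C^{-1}\|_{op}^2\,\Delta\leq\e$. Since $D(F\|Z_C)=D(\widetilde F\|Z)$, it remains to apply Theorem \ref{t:poly} to $\widetilde F$. \qed

\subsection{Proof of Corollary \ref{c:equiv}}

We argue as in \cite{NPS}. Theorem \ref{t:main} shows that (i) implies (iii). By Pinsker's inequality, the total variation distance between $F_n$ and $Z_n$ is at most $\sqrt{D(F_n\|Z_n)/2}$. Since $C_n\to C$, it follows that (iii) implies (ii). Finally, hypercontractivity bounds $E[|F_n|^8]$ uniformly in $n$. Under (ii), both $E[|F_n|^4]$ and $E[|Z_n|^4]$ therefore converge to $E[|Z_C|^4]$, which gives (i). \qed

\end{document}
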